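\documentclass[aps,prd,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Kb}{\bar K}
\newcommand{\Gt}{\widetilde G}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{On the $\eta_1(1855)$ and its SU(3) partners as dynamically generated states
with unstable axial-vector mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weinberg-Tomozawa interaction between pseudoscalar and axial-vector mesons generates five
exotic $1^{-+}$ poles, one of which has been identified with the $\eta_1(1855)$. That spectrum was
obtained with stable or constant-width axial-vector mesons, and without the vector-meson exchange
that accompanies their decays. We sum the self-energy and exchange diagrams to all orders and in
closed form, for the complete isoscalar and isovector coupled-channel systems, with static sources
and one decay mode for each broad meson. The resulting amplitude is analytic and satisfies
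three-body unitarity. The exchange vanishes in the dominant channels of the $\eta_1(1855)$ and
$\pi_1(1600)$. In those of the other three poles, the two pseudoscalar mesons act as identical
fermions. For the predicted $\eta_1(1700)$ we derive, in the zero-range limit, a sharp and
cutoff-independent mass bound that holds with exact recoil. If the $\rho K+\omega K$ probability of
the $K_1(1270)$ is at least $2/3$, the value given by a published coupling, the predicted binding
energy of 48--58~MeV drops to at most 5~MeV. In the SU(3) limit the exchange is repulsive in every
exotic multiplet in which the Weinberg-Tomozawa term is attractive.
\end{abstract}

\maketitle

\section{Introduction}

A meson with $J^{PC}=1^{-+}$ cannot be a quark-antiquark pair, which makes these quantum numbers a
clean place to study other forms of hadronic matter. The BESIII Collaboration has reported an
isoscalar candidate, the $\eta_1(1855)$, in $J/\psi\to\gamma\eta\eta'$~\cite{BES1}, and has recently
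seen the $\pi_1(1600)$ in $\chi_{c1}$ decays~\cite{BES2}. Coupled-channel analyses need no separate
$\pi_1(1400)$~\cite{JPAC,Kopf}. The interpretation of these states as hybrids is reviewed in
Ref.~\cite{Dudek}.

They may also be hadronic molecules. Yan, Dias, Guevara, Guo and Zou~\cite{Yan} unitarized the
Weinberg-Tomozawa (WT) interaction between axial-vector ($A$) and pseudoscalar ($P$) mesons and
found three isoscalar and two isovector poles. They assigned three of them to the $\eta_1(1855)$,
$\pi_1(1400)$ and $\pi_1(1600)$, and predicted an $\eta_1(1400)$ and a fairly narrow $\eta_1(1700)$.
They also left two problems open. The complex masses used for the axial-vector mesons spoil the
analytic structure of the amplitude. And the diagrams in which $A$ decays into $VP$, with $V$ a
vector meson that then absorbs the other pseudoscalar, were not computed.

Other work addresses parts of this question. Dong, Lin and Zou~\cite{Dong} used a running width in
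the $K_1(1400)\Kb$ loop. In a one-boson-exchange model with form factors they found the
$K_1(1270)\Kb$ force repulsive for $C=+$ and strongly attractive for $C=-$. This conflicts with the
$\eta_1(1700)$ of Ref.~\cite{Yan}. In the fixed-center approximation, Ref.~\cite{ZX} obtained
$\eta\Kb K^*$ states near 1.7~GeV, while Ref.~\cite{Jia} saw no clear exotic resonance in
$\pi f_1$ or $\eta f_1$ scattering. Width and exchange effects must be treated
together~\cite{Filin}, as has been done numerically for the $1^{++}$ sector~\cite{Hu}. We know of no
such treatment of the exotic $AP$ system.

Here we give one, and it can be carried out analytically because the flavor factor of the exchange
is either $0$ or $-1$ in all the channels. The first case is a convolution. The second is a
two-fermion problem with a separable interaction. Static three-body problems of this kind go back to
the Lee model~\cite{Lee,Amado}. The device of splitting the Hamiltonian into a quadratic part and a
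separable term was used for bosons by Shi, Yoshida, Parish and Levinsen~\cite{Shi}, and we adapt it.
What is new is the reduction of the exotic system to solvable cases, the solution with both the $AP$
and the $VP$ contact interactions, and the mass bounds that follow. All the numbers below are hand
evaluations of the formulas given.

Section~\ref{sec:form} constructs the amplitude. Section~\ref{sec:eta} applies it to the isoscalar
states, and Section~\ref{sec:su3} to the isovector states and the SU(3) multiplets. We conclude in
Section~\ref{sec:conc}.

\section{Coupled channel scattering with three-body unitarity}
\label{sec:form}

We keep the five $I=0$ and six $I=1$ channels of Ref.~\cite{Yan} and their WT matrix $V$, and add
two ingredients.
\begin{enumerate}
\item Each broad axial-vector meson couples in $S$ wave to its main $VP$ mode: $a_1\to\rho\pi$,
$b_1\to\omega\pi$, $K_1(1400)\to K^*\pi$, and
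$K_1(1270)\to\frac{\sqrt3}{2}\rho K+\frac12\omega K$ with $m_\rho=m_\omega$. The two $f_1$ mesons
remain stable.
\item A $VP$ pair in that same flavor state rescatters through a contact interaction of arbitrary
strength $u$. This accommodates the $VP$ WT term~\cite{Roca}.
\end{enumerate}
Subdominant modes, such as $a_1\to K^*\Kb$, and other forces in the three-body states are omitted.

\subsection{The exchange term}

An $AP$ channel decays into a normalized $VPP$ flavor state $|s\rangle$, in which one pseudoscalar is
the spectator and the other has been emitted. The exchange diagram carries the factor
$\lambda=\langle s|P_{12}|s\rangle$ relative to the self-energy, where $P_{12}$ swaps the two
pseudoscalars. At fixed isospin, different channels lead to different three-body states
(Table~\ref{tab:lam}), so the exchange is diagonal. If the two pseudoscalars belong to different
species, then $\lambda=0$. Otherwise $\lambda$ is the mean value of $(-1)^\ell$, with $\ell$ the
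orbital angular momentum of the pair.

In $\eta_1\to\rho\pi\pi$ and $\pi_1\to\omega\pi\pi$ the pions have isospin one, so $\ell$ is odd.
For $K\Kb$ we use $G=(-1)^{\ell+I}$. In $\eta_1\to\rho K\Kb$ the pair has $I^G=1^+$, and in
$\eta_1\to\omega K\Kb$ it has $0^-$. Again $\ell$ is odd, and $\lambda=-1$. For the isoscalar
$1^{--}$ system $G$ is reversed and $\lambda=+1$.

In $\pi_1\to\rho K\Kb$ the pair has $I^G=0^-$ or $1^-$. The recoupling weights are $1/3$ and $2/3$,
so the mean of $(-1)^\ell$ is $+1/3$. In $\pi_1\to\omega K\Kb$ the pair has $1^+$, which gives $-1$.
The total is $\lambda=\frac34\cdot\frac13-\frac14=0$, the $\rho$--$\omega$ cancellation noted in
Ref.~\cite{Dong}.

\begin{table}[h]
\caption{Exchange factors for $J^{PC}=1^{-+}$. The last column names the pole of Ref.~\cite{Yan}
that the channel dominates. The four channels with an $f_1$ are unchanged.}
\label{tab:lam}
\begin{tabular}{ccccc}
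\hline\hline
~$I$~ & Channel & ~Three-body state~ & $\lambda$ & Pole\\
\hline
0 & $a_1\pi$ & $\rho\pi\pi$ & ~$-1$~ & $\eta_1(1400)$\\
0 & $K_1(1270)\Kb$ & $(\rho,\omega)K\Kb$ & $-1$ & $\eta_1(1700)$\\
0 & $K_1(1400)\Kb$ & $K^*\Kb\pi$ & $0$ & $\eta_1(1855)$\\
\hline
1 & $b_1\pi$ & $\omega\pi\pi$ & $-1$ & $\pi_1(1400)$\\
1 & $K_1(1270)\Kb$ & $(\rho,\omega)K\Kb$ & $0$ & $\pi_1(1600)$\\
1 & $a_1\eta$ & $\rho\pi\eta$ & $0$ & \\
1 & $K_1(1400)\Kb$ & $K^*\Kb\pi$ & $0$ & \\
\hline\hline
\end{tabular}
\end{table}

\subsection{Unitarization procedure}

We first take $A$ and $V$ static. In each channel, energies are measured from the $VPP$ threshold.
The kinetic energy $e(k)$ of a pseudoscalar may be relativistic. The symbol $\int_k$ stands for the
momentum integral, including normalization factors and an arbitrary regulator.

Let $\chi(k)$ be the $AP$ wave function and $\psi(k,k')$ the three-body wave function projected on
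$|s\rangle$. With a bare energy $\epsilon_0$, an $AVP$ coupling $g_0$ and an $AP$ contact strength
$U$, the Schr\"odinger equation is
\begin{align}
(E-\epsilon_0-e)\,\chi(k)&=U\int_{k'}\chi(k')+g_0\int_{k'}\psi(k,k'),\nonumber\\
(E-e-e')\,\psi(k,k')&=F(k)+\lambda F(k'),\qquad
F(k)=g_0\chi(k)+u\int_{k'}\psi(k,k').
\label{schr}
\end{align}
Iterating it produces all the self-energy, exchange and rescattering diagrams. The WT term acts only
through $\int_k\chi$. We therefore define $\Gt(E)$ as the value of $\int_k\chi$ when the first term
on the right is replaced by unity. Summing the WT vertices in coupled channels then gives
\begin{equation}
T=(1-V\Gt)^{-1}V,
\label{T}
\end{equation}
with $\Gt$ diagonal. For $g_0=0$, $\Gt$ is the static limit of the usual two-meson loop.

The axial-vector meson itself is described by a two-body Hamiltonian $h$, whose eigenvectors
$(c,\phi)$ obey
\begin{equation}
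(\epsilon-\epsilon_0)\,c=g_0\int_k\phi,\qquad (\epsilon-e)\,\phi(k)=g_0c+u\int_{k'}\phi(k').
\label{two}
\end{equation}
We write its propagator as $D(E)=\int d\epsilon\,\sigma(\epsilon)/(E-\epsilon)$. The spectral
function $\sigma$ is the distribution of $|c|^2$. It has unit norm and includes any bound state. For
$\lambda=0$ the spectator decouples in Eq.~\eqref{schr}, and
\begin{equation}
\Gt(E)=\int_kD\big(E-e(k)\big).
\label{G0}
\end{equation}

For $\lambda=-1$, take two solutions of Eq.~\eqref{two} and form
\begin{equation}
\chi(k)=\phi_1(k)c_2-\phi_2(k)c_1,\qquad
\psi(k,k')=\phi_1(k)\phi_2(k')-\phi_2(k)\phi_1(k').
\label{slater}
\end{equation}
With $E=\epsilon_1+\epsilon_2$, substitution gives
\begin{align}
(E-\epsilon_0-e)\,\chi&=u\int_{k'}\chi(k')+g_0\int_{k'}\psi(k,k'),\nonumber\\
(E-e-e')\,\psi&=g_0[\chi(k)-\chi(k')]+u\int_{k''}[\psi(k,k'')+\psi(k'',k')].
\end{align}
This is Eq.~\eqref{schr} with $U=u$. The states \eqref{slater} are Slater determinants. They form a
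complete orthonormal set for the norm $\|\chi\|^2+\frac12\|\psi\|^2$, because the only other
component of a product state, $c_1c_2$, drops out on antisymmetrization.

By Eq.~\eqref{two}, $\int_k\chi=c_1c_2(\epsilon_1-\epsilon_2)/g_0$. Summing over unordered pairs
gives the loop function $\Pi$ with the strength $U=u$ already resummed. Removing that separable term
again, we obtain
\begin{equation}
\frac1{\Gt(E)}=u+\frac1{\Pi(E)},\qquad
\Pi(E)=\frac1{2g_0^2}\iint d\epsilon\,d\epsilon'\,
\frac{\sigma(\epsilon)\,\sigma(\epsilon')\,(\epsilon-\epsilon')^2}{E-\epsilon-\epsilon'}.
\label{G1}
\end{equation}

Equations \eqref{T}, \eqref{G0} and \eqref{G1} solve the coupled-channel problem for any couplings
and any mixing angles. Each $\Gt$ is a diagonal element of the resolvent of a Hermitian Hamiltonian.
It is therefore analytic off the real axis, and its discontinuity is the full flux into the
asymptotic states of that channel. Since $V$ is real and symmetric, $T$ is unitary.

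\subsection{Searching for poles}

Near a threshold we can restore the recoil and remove the regulator. We consider one channel,
nonrelativistically, in units $2\mu=1$ with $\mu$ the $VP$ reduced mass. We take
$\int_k=\int^\Lambda d^3k/2\pi^2$ and let $\Lambda\to\infty$ with
\begin{equation}
1/u=-(2\Lambda/\pi+\beta),\qquad g_0=gu .
\end{equation}
The $VP$ force alone has scattering length $-1/\beta$, and it does not bind if $\beta\geq0$. The
propagator takes a form known from Ref.~\cite{Baru},
\begin{equation}
-D(-\kappa^2)=\frac{\kappa+\beta}{C(\kappa)},\qquad
C(\kappa)=(\kappa^2+\epsilon_0)(\kappa+\beta)-g^2\equiv\prod_{j=0}^2(\kappa+z_j).
\label{D}
\end{equation}
We trade $U$ for the binding energy $B_0=\kappa_0^2$ that it produces with an elementary $A$. This
is the quantity computed in Ref.~\cite{Yan}.

For two pseudoscalars of mass $m$, set $r=m/(m+m_V)$ and $\xi=1-r^2$. The three-body kinetic energy
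is $k^2+k'^2+2r\,\bm k\cdot\bm k'$, and that of the $AP$ pair is $p^2=\xi k^2$. Put $E=-q^2$ and
$\kappa=\sqrt{q^2+p^2}$. The second line of Eq.~\eqref{schr} becomes
$(\beta+\kappa-\lambda W_r)F=-g\chi$, an equation of the Skorniakov--Ter-Martirosian
type~\cite{STM}. In $S$ wave, and with the measure $(2/\pi)p'^2dp'$, the exchange kernel is
\begin{equation}
W_r(p,p')=\frac1{2\sqrt\xi}\int_{-1}^1\frac{dy}{\xi q^2+p^2+p'^2+2rpp'y}.
\label{W}
\end{equation}
The first line of Eq.~\eqref{schr} then reads $\M(q)\chi=0$, where
\begin{equation}
\M(q)=H_0+q^2+\epsilon_0-g^2\,(\beta+\kappa-\lambda W_r)^{-1}.
\label{M}
\end{equation}
Here $H_0$ is $p^2$ plus the $AP$ contact term. In terms of the reduced radial wave function,
$\langle\chi|H_0|\chi\rangle=\int_0^\infty|\chi'|^2-\kappa_0|\chi(0)|^2$. For $\lambda=0$,
Eq.~\eqref{M} also holds for unequal pseudoscalar masses.

The pole conditions are elementary. We define $n_j=1/C'(-z_j)$ and
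\begin{equation}
\Theta(z)=\frac2\pi\,z\sqrt{q^2-z^2}\,\arccos\frac zq .
\end{equation}
For large $\Lambda$ and ${\rm Re}\,z,\,{\rm Re}\,z'>0$,
\begin{align}
\frac2\pi\int_0^\Lambda\frac{dp}{\kappa+z}&=\frac2\pi\ln\frac{2\Lambda}q-\frac{\Theta(z)}{q^2-z^2},
\label{I1}\\
I(z,z')\equiv\frac2\pi\int_0^\Lambda\frac{p^2\,dp}{(p^2+z^2)(\kappa+z')}
&=\frac2\pi\ln\frac{2\Lambda}q+\frac{zz'-\Theta(z)-\Theta(z')}{q^2-z^2-z'^2}.
\label{I2}
\end{align}
The second integral follows from $1/(\kappa+z')=(\kappa-z')/(p^2+q^2-z'^2)$ and partial fractions.
Continuing to negative $z$ adds the contribution of a two-body bound state.

For $\lambda=0$ the pole condition is $\kappa_0=(2/\pi)\int dp\,[1+p^2D(-\kappa^2)]$. Write
$-D=\sum_jn_j(\beta-z_j)/(\kappa+z_j)$ and recall that $-D=\kappa^{-2}+O(\kappa^{-4})$. The integrand
is then $\sum_jn_j(\beta-z_j)(q^2-z_j^2)/(\kappa+z_j)$, and the logarithms cancel. This leaves
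\begin{equation}
\Phi(E)\equiv\sum_jn_j(z_j-\beta)\,\Theta(z_j)=\kappa_0\qquad(\lambda=0).
\label{pole0}
\end{equation}

For $\lambda=-1$ and $r=0$, Eq.~\eqref{G1} gives $(U-u)\Pi=1$. With
$1/U=-(2\Lambda/\pi-\kappa_0)$ this becomes
\begin{equation}
(\beta+\kappa_0)\,J(q)=1,\qquad
J(q)=\frac1{2g^2}\iint d\epsilon\,d\epsilon'\,
\frac{\sigma(\epsilon)\sigma(\epsilon')(\epsilon-\epsilon')^2}{q^2+\epsilon+\epsilon'}.
\label{pole1}
\end{equation}
To evaluate $J$, note that $\int d\epsilon\,\sigma\,[(\epsilon_0-\epsilon)/g]^N/(\epsilon+\kappa^2)$
equals $(\kappa+\beta)/C$, $g/C$ and $(\kappa^2+\epsilon_0)/C$ for $N=0,1,2$. The residues at
$\kappa=-z_j$ are $n_j(\beta-z_j)$, $n_jg$ and $n_jg^2/(\beta-z_j)$. Moreover, $I(z,z')$ is the
convolution of the spectral densities of $1/(\kappa+z)$ and $1/(\kappa+z')$. Expanding the square
in Eq.~\eqref{pole1} thus gives
\begin{equation}
J=\sum_{i<j}\frac{n_in_j\,g^2(z_i-z_j)^2}{(\beta-z_i)(\beta-z_j)}\,I(z_i,z_j).
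\end{equation}
Let $l$ be the index other than $i$ and $j$. We have $\beta=\sum_jz_j$, $g^2=\prod_j(\beta-z_j)$ and
$n_in_j(z_i-z_j)^2=-n_l$. The logarithms cancel because $\sum_ln_l(\beta-z_l)=0$, and
\begin{equation}
J(q)=\sum_{l=0}^2n_l\,(z_i+z_j)\,\frac{\Theta(z_i)+\Theta(z_j)-z_iz_j}{q^2-z_i^2-z_j^2}.
\label{J}
\end{equation}
As a check, $g=0$ gives $J=1/(\beta+\sqrt{q^2+\epsilon_0})$, so that the pole is at
$E=\epsilon_0-B_0$.

\section{The $\eta_1(1855)$ and its isoscalar partners}
\label{sec:eta}

\subsection{Dynamical generation of the $\eta_1(1855)$}

There is no exchange in the $K_1(1400)\Kb$ channel. Within our truncation, a dressed propagator of
the kind used in Ref.~\cite{Dong} therefore gives the complete answer, and the pole obeys
Eq.~\eqref{pole0}.

As an illustration we use the physical $K_1(1400)$, which lies at $373-87i$~MeV relative to the
$K^*\pi$ threshold. This fixes $z_{1,2}=(2.237\pm19.44i)$~MeV$^{1/2}$. We choose
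$z_0=19.44$~MeV$^{1/2}$, so that the background scale is close to the decay momentum. The pole of
Ref.~\cite{Yan} has $B_0=58$~MeV, or $\kappa_0=7.62$~MeV$^{1/2}$.

We continue $\Phi$ from positive $q$ to $q=-i\sqrt E$. At $E=320-40i$~MeV the terms $j=0,1,2$ are
$2.1+3.5i$, $8.1-4.5i$ and $-2.5+1.0i$, and $\Phi=7.72+0.02i$. At $E=330-35i$~MeV,
$\Phi=7.22-0.53i$. Interpolating, and adding the $K^*\Kb\pi$ threshold of 1525~MeV, we locate the
pole at
\begin{equation}
\sqrt s\simeq(1.85-0.04\,i)~{\rm GeV}.
\end{equation}
These values are only indicative, since they depend on $z_0$ and the emitted pion is treated
nonrelativistically.

The three-body width of about 80~MeV is close to the tree-level result of Ref.~\cite{Yan},
74--81~MeV, and comparable with the 105~MeV of Ref.~\cite{Dong}. It is half of the 160--180~MeV peak
width that Ref.~\cite{Yan} found with a constant $K_1(1400)$ width. In this picture, a large part of
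the measured width of 188~MeV has to come from other decay modes.

\subsection{A mass bound for the $\eta_1(1700)$}

The $K_1(1270)$ lies $B=\gamma^2\simeq17$~MeV below the nominal $\rho K$ threshold. Let $X$ be its
$\rho K+\omega K$ probability, so that $1-X$ is the residue of $D$. With $\nu=\beta+\gamma>0$,
Eq.~\eqref{D} gives
\begin{equation}
x\equiv\frac X{1-X}=\frac{g^2}{2\gamma\nu^2},\qquad \epsilon_0=\frac{g^2}\nu-\gamma^2 .
\end{equation}
The operator \eqref{M} then takes the form
\begin{equation}
\M(q)=H_0+q^2-\gamma^2+2x\gamma\,\frac{\nu R}{\nu+R},\qquad R=\kappa-\gamma-\lambda W_r .
\label{MX}
\end{equation}
Let $B_\eta\geq0$ be the distance from the $K_1(1270)\Kb$ threshold down to the bottom of the
spectrum. We now bound it for $\lambda=-1$.

The first step concerns the recoil. Exponentiating the denominator of Eq.~\eqref{W} and integrating
over $y$, we get
\begin{equation}
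W_r(p,p')=\frac1{\sqrt\xi}\int_0^\infty dt\,e^{-t\xi q^2}\sum_{n\geq0}
\frac{(2rt)^{2n}}{(2n+1)!}\,\big(p^{2n}e^{-tp^2}\big)\big(p'^{2n}e^{-tp'^2}\big).
\end{equation}
Every term is a positive operator of rank one. Since $\xi\leq1$, the $n=0$ terms alone already
exceed those of $W_0$. Hence $W_r\geq W_0\geq0$ as operators. The positivity itself is known from
work on fermions with point interactions~\cite{Correggi}.

It follows that $R\geq0$ for $q\geq\gamma$. The function $\nu R/(\nu+R)=\nu-\nu^2/(\nu+R)$ is then
nonnegative, operator monotone in $R$, and increasing in $\nu$. For $X\geq X_0$ and $\beta\geq0$ we
conclude that
\begin{equation}
\M(q;X,\beta,r)\ \geq\ \M(q;X_0,0,0).
\label{mono}
\end{equation}

The right-hand side is the solvable case. Denote its function \eqref{J} by $J_0$, with the roots
\begin{equation}
z_0=-\gamma,\qquad z_{1,2}=\tfrac12\gamma\,\big(1\pm\sqrt{1-8x_0}\big),\qquad x_0=X_0/(1-X_0).
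\end{equation}
That operator is the positive free-fermion operator minus $\kappa_0|\chi(0)|^2$. By the
Cauchy--Schwarz inequality it is positive whenever $\kappa_0J_0(q)<1$. Now $\M$ was obtained by
eliminating positive blocks from the full Hamiltonian plus $q^2$, so $\M(q)>0$ excludes any spectrum
below $-q^2$. We arrive at the central result: for every mass ratio, every $\beta\geq0$ and every
$X\geq X_0$, a bound state requires
\begin{equation}
B_0\ \geq\ \Big[J_0\big(\sqrt{B+B_\eta}\,\big)\Big]^{-2}.
\label{main}
\end{equation}
The bound is attained for $X=X_0$ and $\beta=r=0$. In the other direction, $\nu R/(\nu+R)\leq\nu$
gives $B_\eta\geq B_0-2x\gamma\nu$, so the result of Ref.~\cite{Yan} is recovered as $X\to0$.

Table~\ref{tab:bound} lists values of the bound. For example, take $X_0=2/3$ and $q=\gamma=1$. Then
$z_{1,2}=(1\pm i\sqrt{15})/2$, $\Theta(z_0)=0$ and $\Theta(z_1)=5.306+1.617i$. The $l=0$ term of
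Eq.~\eqref{J} is $0.138$ and the other two add up to $0.433$, so that $J_0^{-2}=3.07$. In the
solvable case $B_\eta$ is a supremum of affine functions of $\kappa_0$, and hence convex. Linear
interpolation in $\sqrt{B_0}$ therefore gives valid upper bounds between the entries.

\begin{table}[h]
\caption{The smallest $B_0/B$ compatible with a given binding energy $B_\eta$ in the $1^{-+}$
$K_1(1270)\Kb$ channel, from Eq.~\eqref{main}. The central values of Ref.~\cite{Yan} correspond to
$B_0/B=2.8$ and $3.4$.}
\label{tab:bound}
\begin{tabular}{c|cccc}
\hline\hline
 & ~$X_0=0$~ & ~$X_0=1/2$~ & ~$X_0=2/3$~ & ~$X_0=3/4$~\\
\hline
$B_\eta\to0^+$ & 0 & 1.29 & 3.07 & 4.91\\
$B_\eta=B$ & 1 & 2.59 & 4.33 & 6.14\\
$B_\eta=2B$ & 2 & 3.67 & 5.43 & 7.24\\
\hline\hline
\end{tabular}
\end{table}

We turn to the inputs. The poles of Ref.~\cite{Yan} at 1.69 and 1.70~GeV correspond to $B_0=58$ and
48~MeV. The other $AP$ channels enter our bound only through this number.

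The condition $\beta\geq0$ agrees with the WT term. Its coefficients are $-2$ for $\rho K$ and $-3$
for $K_1\Kb$, and the reduced masses are 302 and 355~MeV. Relative to the critical strength for
binding, the $\rho K$ force is thus $0.57$ times the $K_1\Kb$ force. With a sharp cutoff, the latter
is $[1-(k_0/\Lambda)\arctan(\Lambda/k_0)]^{-1}$, where $k_0=203$~MeV for $B_0=58$~MeV. The product is
below one for all $\Lambda\geq0.6$~GeV, and the $\omega K$ admixture lowers it further.

For $X$ we use the couplings of Ref.~\cite{Dong}, $a=1.92$~GeV, $b=-2.47$~GeV and
$\theta=56.4^\circ$. Summed over $\rho K$ and $\omega K$ they give
$g_{K_1}^2=2(a\sin\theta-b\cos\theta)^2=17.6$~GeV$^2$. Weinberg's relation~\cite{Weinberg}, in
ordinary units and with $M_{K_1}=1253$~MeV, yields
\begin{equation}
X=\frac{\mu\,g_{K_1}^2}{16\pi M_{K_1}^2\sqrt{2\mu B}}\simeq\frac23 .
\end{equation}
For $X\geq2/3$, Table~\ref{tab:bound} gives
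\begin{equation}
B_\eta=0\quad(B_0=48~{\rm MeV}),\qquad B_\eta\leq5~{\rm MeV}\quad(B_0=58~{\rm MeV}).
\label{num}
\end{equation}
The state predicted at 1.70~GeV is then pushed up to the threshold at 1.75~GeV, or is not bound at
all. A virtual state, or a resonance above threshold, is not excluded.

The inputs are less certain than the inequality. The value of $X$ is an estimate, as it identifies a
fitted decay coupling with a pole residue. For $X=1/2$ and $B_0=58$~MeV the limit weakens to 31~MeV.
The same limit results for $X=2/3$ at the upper end of the error band of Ref.~\cite{Yan},
$B_0=88$~MeV. For $X\geq3/4$ there is no bound state up to $B_0=83$~MeV. Range corrections, of
relative order $k_0/\Lambda\sim0.3$, are not included.

\subsection{Effects of the remaining widths}

The $\rho$ is broad, and the $K_1(1270)$ has other decay modes. If we describe these by constant
widths, the Hamiltonian becomes $H-i\hat\Gamma/2$ with $\hat\Gamma$ bounded and Hermitian. For any
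normalized state,
\begin{equation}
{\rm Re}\,\langle H-i\hat\Gamma/2\rangle=\langle H\rangle\geq-(B+B_\eta),
\end{equation}
and the same holds for the adjoint. The resolvent is therefore analytic in the half-plane
${\rm Re}\,E<-(B+B_\eta)$, whatever the widths are. Equation~\eqref{main} remains a lower bound on
the mass of every pole on this sheet, with $B$ and $X$ now referring to the Hermitian part $H$.

\subsection{The $1^{--}$ partner}

The loss of binding depends on $C$ parity. For $\lambda=+1$ and $r=0$, the symmetric version of
Eq.~\eqref{slater} applies once its component $c_1c_2$ is projected out~\cite{Shi}. The Hamiltonian
is the projection of $h\otimes1+1\otimes h$, minus $(\beta+\kappa_0)|\chi(0)|^2$.

As a trial state we put both kaons in the $K_1(1270)$ orbital, which has $c^2=Z\equiv1-X$ and
$\phi(0)^2=2\gamma X$. The projected state has squared norm $1-Z^2$. Its unnormalized expectation
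value of $H+2\gamma^2$ is
\begin{equation}
2Z^2(\epsilon_0+\gamma^2)-4ZX\gamma(\beta+\kappa_0)=-4ZX\gamma(\kappa_0-\gamma).
\end{equation}
The binding energy of the isoscalar $1^{--}$ state thus satisfies
\begin{equation}
B_-\ \geq\ B+\frac{4(1-X)}{2-X}\big(\sqrt{BB_0}-B\big).
\end{equation}
In the static limit this state is bound for every $X$ and $\beta$ as soon as $B_0\geq B$. The
diagonal WT coefficient is the same for both $C$ parities. If $B_0$ is also the same, then $X=2/3$
gives $B_-\geq28$~MeV, in contrast with Eq.~\eqref{num}. The ordering suggested by the potential of
Ref.~\cite{Dong} thus holds with the WT attraction included and with both forces summed to all
orders.

\section{The $\pi_1$ states and the SU(3) multiplets}
\label{sec:su3}

\subsection{The $\pi_1(1400/1600)$ channels}

The isovector $K_1(1270)\Kb$ channel, which dominates the $\pi_1(1600)$ of Ref.~\cite{Yan}, needs
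only the self-energy correction \eqref{G0}. The $b_1\pi$ channel follows Eq.~\eqref{G1}, with $u=0$
at leading order because the $\omega\pi$ WT term vanishes. The isoscalar $a_1\pi$ channel follows
the same equation with $u\neq0$. In both pionic channels the three-body flux is governed by
\begin{equation}
-{\rm Im}\,\Pi(E)=\frac\pi{2g_0^2}\int_0^Ed\epsilon\,\sigma(\epsilon)\,\sigma(E-\epsilon)\,(E-2\epsilon)^2 .
\end{equation}
The integrand vanishes when the pions have equal energies. Since $\sigma\propto\sqrt\epsilon$ at
threshold, the flux opens as $E^4$, whereas the self-energy alone gives $E^2$. Reference~\cite{Yan}
suggested that the exchange diagrams could increase the widths. Near the three-body threshold they
do the opposite, and cancel the leading term of the decay rate. We have not located the poles in
these channels, which requires a numerical continuation of Eq.~\eqref{T}.

\subsection{The SU(3) limit}

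With exact SU(3) symmetry we can keep all the $VP$ decay modes. The WT term is attractive in three
$1^{-+}$ multiplets: a singlet and a symmetric octet built on the $1^{++}$ mesons, and an
antisymmetric octet built on the $1^{+-}$ mesons. Label the vector meson by $e$, the emitted
pseudoscalar by $b$, the spectator by $a$, and the total octet by $n$. The normalized flavor states
are
\begin{equation}
s_1=\frac{f_{aeb}}{\sqrt{24}},\qquad s_S=\frac{f_{ceb}\,d_{can}}{\sqrt5},\qquad
s_A=\cos\vartheta\,\frac{d_{ceb}\,f_{can}}{\sqrt5}+\sin\vartheta\,\delta_{e0}\frac{f_{ban}}{\sqrt3},
\end{equation}
where $\vartheta$ allows any coupling to the singlet vector meson, $e=0$.

The singlet is odd under $a\leftrightarrow b$, so $\lambda=-1$ and Eq.~\eqref{main} applies to it.
For the octets we use the identities~\cite{MSW}
\begin{equation}
d_{piq}f_{qjr}f_{rkp}=-\tfrac32\,d_{ijk},\qquad d_{piq}d_{qjr}f_{rkp}=\tfrac56\,f_{ijk},
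\end{equation}
together with $d_{abc}d_{abc}=40/3$ and $f_{abc}f_{abc}=24$. In the basis $(s_S,s_A)$ they give
\begin{equation}
\lambda=-\frac12\begin{pmatrix}1&-\cos\vartheta\\-\cos\vartheta&1+\sin^2\vartheta\end{pmatrix}.
\end{equation}
The eigenvalues are $-1$ and $-\frac12\sin^2\vartheta$. The exchange is thus never attractive in
these multiplets, and $-\lambda W_r\geq0$.

Dropping this term can only lower $\M$, and it decouples the two octets. At $q=\gamma$ each of them
has, by Eq.~\eqref{MX}, $\M=H_0+wp^2/Q$ with $w=2x\gamma\nu$ and $Q=(\kappa+\gamma)(\kappa+\beta)$.
This operator is nonnegative if
\begin{equation}
\kappa_0\leq\frac2\pi\int_0^\infty dp\,\frac w{Q+w}.
\end{equation}
From $\kappa\leq\gamma+p^2/2\gamma$ we have $Q\leq(1+\nu/2\gamma)p^2+2\gamma\nu$, which makes the
integral elementary. Since $\M$ increases with $q$, none of the three multiplets has a bound state
when both axial-vector octets satisfy
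\begin{equation}
B_0\ \leq\ \frac{4\nu}{2\gamma+\nu}\,\frac{X^2}{1-X}\,B .
\label{su3}
\end{equation}
This holds for any mass ratio, any $\vartheta$, and either sign of $\beta$.

If the axial-vector mesons are pure $VP$ molecules, there is no bare state and $\beta=-\gamma$. The
bound-state equation is then $RF=0$, which has no solution for $q>\gamma$. The same happens for two
light fermions and a heavy particle~\cite{KM}. The WT term has been used both to generate the
axial-vector mesons from $VP$ scattering~\cite{Roca} and to bind exotic states on top of
them~\cite{Yan}. In the SU(3) and zero-range limits, the first of these pictures excludes the second.

\section{Conclusions}
\label{sec:conc}

We have extended the dynamical generation of the $1^{-+}$ mesons to unstable axial-vector
constituents. Equations \eqref{T}, \eqref{G0} and \eqref{G1} sum the self-energy and exchange
diagrams in the isoscalar and isovector sectors, and they preserve analyticity and unitarity.

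The five poles of the WT spectrum fall into two classes. Those assigned to the $\eta_1(1855)$ and
$\pi_1(1600)$ have no exchange in their dominant channels. The other three, none of which is
experimentally established, are subject to an exclusion principle. For the $\eta_1(1700)$ this leads
to the sharp bound \eqref{main}, valid with recoil. With the estimated compositeness of the
$K_1(1270)$ almost no binding is left, while the $1^{--}$ partner stays bound in the static limit.
In the SU(3) limit, Eq.~\eqref{su3} shows that exotic bound states need a compact component in the
axial-vector mesons.

These statements are exact within the truncation of Section~\ref{sec:form}, and the mass bounds also
assume the zero-range limit. We have not shown that the $\eta_1(1400)$ and $\pi_1(1400)$ poles
disappear. Nor have we treated the strange sector, where the exchange connects $a_1K$ and $b_1K$ to
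$K_1\pi$, a channel not included in Ref.~\cite{Yan}.

A partial-wave analysis of isoscalar $\rho K\Kb$ near 1.7~GeV could test these results. For a
largely molecular $K_1(1270)$, a state well below the $K_1(1270)\Kb$ threshold is expected in the
$1^{--}$ wave and not in the $1^{-+}$ wave.

\end{document}
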